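\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{Large signed subset sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long a vector can always be formed by choosing $k$ out of $n$ unit vectors in $\R^d$ and adding them with suitable signs? Ambrus and Gonz\'alez Merino proved general lower and upper bounds on the answer, $c(d,n,k)$. We give a short, elementary proof of their theorem, which needs neither packing estimates nor equidistribution. One upper bound comes from a vector system with the fewest nearly parallel pairs, the other from the vertices of the cube.

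The argument also strengthens the result. It shows that $k-c(d,n,k)$ is within absolute constant factors of $k(k/n)^{2/(d-1)}$ for all $d\geq 2$ and $2\leq k\leq n$.
\end{abstract}

\maketitle

\section{History and results}

Signed sums of unit vectors are a classical topic of combinatorial geometry. In {\em vector balancing}, which goes back to a question of Dvoretzky~\cite{D63}, the signs are used to make the sum short. This note is about the opposite task, in the form proposed by Ambrus and Gonz\'alez Merino~\cite{AGM21}: the sum should be {\em long}, and it must use a prescribed number of the vectors.

We write $|.|$ for the Euclidean norm, $S^{d-1}$ for the unit sphere of $\R^d$, and $[n]=\{1,\ldots,n\}$.

\begin{defi}
Let $1\leq k\leq n$. For a system $\om_n=(u_1,\ldots,u_n)$ of vectors in $S^{d-1}$, put
\[
M_k(\om_n)=\max\Big\{\Big|\sum_{i\in I}\eps_iu_i\Big| \ : \ I\subset[n],\ \#I=k,\ \eps_i\in\{\pm1\}\Big\}.
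\]
The minimum of $M_k(\om_n)$ over all such systems is denoted by $c(d,n,k)$.
\end{defi}

Repeated vectors are allowed. Since $M_k$ is continuous, excluding them would not change its infimum.

The case $k=n$ has received the most attention. Ambrus and Nietert~\cite{AN19} related it to polarization on the sphere, and showed that $c(d,n,n)$ has order $n/\sqrt d$ for $n\geq d$. Recently, Pinasco~\cite{P26} and, independently, Jiang, Lim and Parvatikar~\cite{JLP26} confirmed the conjectured value $c(d,d+1,d+1)=\sqrt{d+2}$ for $d \geq 2$. Other norms were studied by Ambrus and Grundbacher~\cite{AG25}.

For general $k$, the estimates are expressed in terms of
\[
\Delta=k^{\frac{d+1}{d-1}}\,n^{-\frac{2}{d-1}}=k\Big(\frac kn\Big)^{\frac2{d-1}}.
\]
The following is the main theorem of~\cite{AGM21}.

\begin{theorem}[Ambrus, Gonz\'alez Merino~\cite{AGM21}, Theorem 2]\label{thm_AGM}
Let $d\geq2$, $n\geq d$ and $3\leq k\leq n$. Then
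\begin{equation}\label{old_lower}
c(d,n,k)\geq\max\Big\{k-8\Delta,\ \sqrt{\frac2{\pi d}}\cdot k\Big\}.
\end{equation}
Suppose also that $n$ is sufficiently large in terms of $d$. Then, with absolute constants $\alpha_1,\alpha_2>0$,
\begin{equation}\label{old_upper}
c(d,n,k)\leq
\begin{cases}
k-\alpha_1d^{-2}\Delta & \text{if } k<6\cdot100^{d-1},\\
k-\alpha_2\Delta & \text{if } k\geq6\cdot100^{d-1},
\end{cases}
\end{equation}
and for $k>d^{-1/2}e^{-d/2}\,n$,
\begin{equation}\label{old_largek}
c(d,n,k)\leq\frac{4\varphi}{\sqrt{\pi d}}\cdot k,
\qquad\text{where $\varphi>0$ is given by }\ \varphi\, e^{\varphi^2/2}=\frac nk\,.
\end{equation}
\end{theorem}

For \eqref{old_largek}, the assumption that $n$ is large is made in the course of the proof in~\cite{AGM21}. It cannot be omitted, as we show at the end of this note.

Most of the work in~\cite{AGM21} goes into the upper bounds. These are derived for an optimal packing of $n$ equal spherical caps, whose radius is controlled by a theorem from~\cite{B04}. Two volume comparisons give the two cases of \eqref{old_upper}. The proof of \eqref{old_largek} combines the equidistribution of optimal packings~\cite{BHS19} with a compactness argument and estimates for integrals over caps. We know of no other proof in the literature.

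We prove the following stronger statement directly.

\begin{theorem}\label{thm_main}
For all $d\geq2$ and $2\leq k\leq n$,
\begin{equation}\label{new_lower}
c(d,n,k)\geq\max\Big\{k-2\Delta,\ \sqrt{\frac2{\pi d}}\cdot k\Big\}
\end{equation}
and
\begin{equation}\label{new_upper}
c(d,n,k)\leq k-\frac{\Delta}{48}\,.
\end{equation}
If $n\geq2^d$, then also
\begin{equation}\label{new_largek}
c(d,n,k)\leq k\,\sqrt{\frac2d\,\ln\frac{3n}k}\,.
\end{equation}
\end{theorem}

This contains Theorem~\ref{thm_AGM}. Indeed, \eqref{new_lower} implies \eqref{old_lower}, and \eqref{new_upper} implies \eqref{old_upper} with $\alpha_1=\alpha_2=1/48$. Finally, \eqref{new_largek} implies \eqref{old_largek}, because the inequality $\ln t\leq t/e$ gives
\[
2\ln\frac{3n}k=\varphi^2+\ln(9\varphi^2)\leq\Big(1+\frac9e\Big)\varphi^2<5\varphi^2<\frac{16}\pi\,\varphi^2.
\]
In particular, \eqref{old_upper} needs neither the factor $d^{-2}$ nor the assumption that $n$ is large.

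The methods have the following origins. The two averaging arguments for the lower bounds are those of \cite{AN19} and \cite{AGM21}; we only shorten the calculations. For \eqref{new_upper}, we minimize an energy and compare each point with a randomly placed one. This is a standard way to control minimal energy configurations, see Kuijlaars and Saff~\cite{KS98} and the monograph~\cite{BHS19}, and Lov\'asz~\cite{L66} used a discrete version of it to partition graphs. The calculation behind \eqref{new_largek} is the usual exponential moment proof of the {\em level-1 inequality} on the discrete cube, see Talagrand~\cite{T96}, Chang~\cite{C02}, and the entropy proof in~\cite{IMR14}. Our contribution is the choice of two vector systems for which these devices give the upper bounds. No result of the cited works is needed below.

\section{General estimates}

For $h\in[0,1]$, call two unit vectors $u,v$ {\em $h$-close} if $|\la u,v\ra|\geq1-h$. This relation is not affected by sign changes. We recall that if $u\in S^{d-1}$ is fixed and $x$ is uniformly distributed on $S^{d-1}$, then the density of $\la x,u\ra$ on $(-1,1)$ is proportional to $(1-s^2)^{(d-3)/2}$.

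\begin{lemma}\label{lemma_close}
Let $d\geq2$ and $p\in(0,1]$. There exists $h\in(0,1]$ with
\[
\frac12\,p^{\frac2{d-1}}\leq h\leq2\,p^{\frac2{d-1}}
\]
such that a uniform random point of $S^{d-1}$ is $h$-close to any given unit vector with probability~$p$.
\end{lemma}

\begin{proof}
Put $a=\frac{d-1}2$ and $f(t)=(2-t)^{a-1}$. After the substitution $s=1-t$, the probability of being $h$-close reads
\[
\frac{\int_0^ht^{a-1}f(t)\dd t}{\int_0^1t^{a-1}f(t)\dd t}\,.
\]
By continuity, it equals $p$ for some $h \in (0,1]$. If $f$ were constant, the quotient would be $h^a$. As $a\geq\frac12$, the ratio of any two values of $f$ on $[0,1]$ is at most $2^{|a-1|}\leq2^a$. Hence $(h/2)^a\leq p\leq(2h)^a$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We begin with the lower bounds \eqref{new_lower}. Let $\om_n=(u_1,\ldots,u_n)$ be arbitrary. For any $x\in\R^d$ and any $k$-element set $I\subset[n]$, choosing the signs so that $\eps_i\la x,u_i\ra\geq0$ shows that
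\begin{equation}\label{direction}
\sum_{i\in I}|\la x,u_i\ra|=\Big\la x,\sum_{i\in I}\eps_iu_i\Big\ra\leq M_k(\om_n)\,|x|.
\end{equation}
Fix $I$, and let $x$ be a standard Gaussian vector. Then $\E|\la x,u_i\ra|=\sqrt{2/\pi}$ and $\E|x|\leq(\E|x|^2)^{1/2}=\sqrt d$. Taking expectations in \eqref{direction} gives $M_k(\om_n)\geq k\sqrt{2/(\pi d)}$.

For the other lower bound, take $h$ from Lemma~\ref{lemma_close} with $p=k/n$. On average, a uniform random unit vector is $h$-close to $k$ of the $u_i$, so some $x\in S^{d-1}$ is $h$-close to at least $k$ of them. By \eqref{direction},
\[
M_k(\om_n)\geq k(1-h)\geq k-2\Delta.
\]

\medskip
To prove \eqref{new_upper}, we use the same averaging in the opposite direction. Take $h$ from Lemma~\ref{lemma_close} with $p=k/(2n)$. Since $2^{2/(d-1)}\leq4$, we have $kh\geq\Delta/8$. Choose $u_1,\ldots,u_n\in S^{d-1}$ so that {\em the number of pairs $i<j$ for which $u_i$ and $u_j$ are $h$-close is as small as possible}.

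Then each $u_i$ is $h$-close to fewer than $k/2$ of the other $n-1$ vectors. Indeed, a uniform random unit vector is $h$-close to $(n-1)p<k/2$ of these on average, so otherwise we could move $u_i$ and decrease the number of $h$-close pairs.

Select any $k$ members of this system, give them arbitrary signs, and call the resulting vectors $v_1,\ldots,v_k$. Each $v_i$ is $h$-close to at most $\lceil k/2\rceil$ of them, itself included. Thus $\la v_i,v_j\ra<1-h$ for at least $\lfloor k/2\rfloor\geq k/3$ indices $j$, and so
\[
\Big|\sum_{i=1}^kv_i\Big|^2=\sum_{i=1}^k\sum_{j=1}^k\la v_i,v_j\ra\leq k\Big(k-\frac{kh}3\Big)\leq\Big(k-\frac{kh}6\Big)^2.
\]
Therefore $c(d,n,k)\leq k-kh/6\leq k-\Delta/48$.

\medskip
It remains to prove \eqref{new_largek}, so let $n\geq2^d$. The vertex set $Q=\{\pm1\}^d$ of the cube consists of $2^{d-1}$ antipodal pairs. Choose $w_1,\ldots,w_n\in Q$ {\em distributed among these pairs as evenly as possible}, and set $u_i=w_i/\sqrt d \in S^{d-1}$. Each pair receives at most $n/2^{d-1}+1\leq3n/2^d$ of the $w_i$.

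Select any $k$ of the $w_i$, give them arbitrary signs, and call the resulting vectors $z_1,\ldots,z_k$. They belong to $Q$, and no vertex occurs among them more than $3n/2^d$ times. Let $y=\frac1k\sum_{j}z_j$. The mean of the numbers $\la y,z_j\ra$ is $|y|^2$. By the convexity of the exponential function and the inequality $\cosh t\leq e^{t^2/2}$,
\[
k\,e^{|y|^2}\leq\sum_{j=1}^ke^{\la y,z_j\ra}\leq\frac{3n}{2^d}\sum_{z\in Q}e^{\la y,z\ra}=3n\prod_{l=1}^d\cosh y_l\leq3n\,e^{|y|^2/2}.
\]
Hence $|y|^2\leq2\ln(3n/k)$. The corresponding signed sum of the $u_i$ is $ky/\sqrt d$, and \eqref{new_largek} follows.
\end{proof}

We close by checking that \eqref{old_largek}, and hence \eqref{new_largek}, can fail if we only assume $n\geq d$. Take $k=3$ and $n=d\geq3$, so that the condition $k>d^{-1/2}e^{-d/2}\,n$ holds. The average of $|\eps_1u_1+\eps_2u_2+\eps_3u_3|^2$ over all signs is $3$, whence $c(d,d,3)\geq\sqrt3$. On the other hand, $\varphi=O(\sqrt{\ln d})$, so the bound in \eqref{old_largek} tends to $0$ as $d\to\infty$.

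\end{document}
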